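\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RM}{\mathrm{RM}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Groups acting on a set of Morley rank two]{The Algebraicity Conjecture for groups\\ acting on a set of Morley rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple group of finite Morley rank with a proper definable subgroup of corank at most $2$ is algebraic. The classification of the connected primitive permutation groups on a set of Morley rank $2$ follows: it is the analogue of Hrushovski's theorem for strongly minimal sets.
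\end{abstract}
\maketitle

\section{Introduction}
A bad group of Morley rank $3$ would act on the set of its Borel subgroups, which has rank $2$. Fr\'econ \cite{Fr} showed that no such group exists, and Poizat and Wagner \cite{PW} extended his argument by letting the Borel subgroup grow. Here we keep the corank equal to $2$ and drop every other hypothesis. We prove the Cherlin--Zilber Algebraicity Conjecture for \emph{all simple groups of finite Morley rank with a proper definable subgroup of corank at most $2$} (Theorem \ref{simple}). We then list the connected primitive groups on a set of rank $2$ (Theorem \ref{primitive}), as Hrushovski \cite{Hr} did in rank $1$.

The earlier results recalled in Section \ref{small}, Fr\'econ's among them, deal with groups of rank at most $5$ or at least $8$, and we use them. What is new is the treatment of ranks $6$ and $7$, where $\PSL_2$ over a field of rank $2$ has to be recognised and everything else excluded. We do not reach the goal set in \cite{PW} of eliminating all full Frobenius groups (\emph{groupes malsains}); the first case left open there has corank $3$.

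\noindent\emph{Notation.} Groups and actions are definable in a saturated structure of finite Morley rank, imaginaries included. We use freely that in a group of finite Morley rank the rank $\RM$ is definable and additive \cite{Po}. The \emph{corank} of $H\le G$ is $\RM(G)-\RM(H)$, the connected component of $H$ is $H^0$, and the stabiliser of $x$ is $G_x$. Simple groups are infinite. The letters $K$ and $L$ stand for definable algebraically closed fields, of rank $1$ and $2$ respectively.

\section{Small ranks and small coranks}\label{small}

We begin with standard material.

\begin{fact}[\cite{Ch,Po,BN}]\label{basic}
Let $G$ be a connected group of finite Morley rank.
\begin{enumerate}
\item If $\RM(G)=1$ then $G$ is abelian, and if $\RM(G)=2$ it is solvable.
\item Two connected definable subgroups which normalise each other and have finite intersection commute.
\item If $G$ has no infinite definable abelian normal subgroup, then $Z(G)$ is finite, and the socle of $G/Z(G)$ is a finite direct product of simple definable normal subgroups and has trivial centraliser.
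\item If a definable normal subgroup $S$ is a simple algebraic group over an algebraically closed field, then $G=S\,C_G(S)$.
\end{enumerate}
\end{fact}

\begin{fact}[Hrushovski \cite{Hr}, see also \cite{Po}]\label{hr}
A connected group acting faithfully and transitively on a set of rank $1$ is either abelian and regular, or $K^+\rtimes K^\times$ acting on the affine line, or $\PSL_2(K)$ acting on the projective line.
\end{fact}

In the last two cases we call the action \emph{affine}, respectively \emph{projective}. We use the same words for an action which becomes so after dividing by its kernel.

\begin{fact}\label{modules}
Let a non-trivial connected group $R$ act faithfully by automorphisms on a connected abelian group $A$ of rank $2$.
\begin{enumerate}
\item \textup{(Zilber and Nesin, see \cite{BN})} If $R$ is solvable and $A$ has no infinite proper definable $R$-invariant subgroup, then $A=L^+$ and $R$ is a subgroup of $L^\times$ acting by multiplication.
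\item \textup{(Deloro \cite{De})} If $R$ is not solvable, then $A=K^2$ and $R$ is $\SL_2(K)$ or $\GL_2(K)$ in its natural action.
\end{enumerate}
\end{fact}

\begin{fact}\label{ranks}
A simple group of rank $3$ is $\PSL_2(K)$ \textup{(Fr\'econ \cite{Fr})}. In a simple group of rank $4$ or $5$, every proper definable subgroup has corank at least $3$ \textup{(Wiscons \cite{Wi}, Deloro--Wiscons \cite{DW})}.
\end{fact}

If a connected group is transitive on $X$, every power of $X$ has Morley degree $1$. The action is \emph{generically $t$-transitive} if there is a generic orbit in $X^t$.

\begin{fact}[Alt\i nel--Wiscons \cite{AW}]\label{aw}
The only faithful, transitive and generically $4$-transitive action of a group of finite Morley rank on a set of rank $2$ is that of $\PSL_3(K)$ on the projective plane.
\end{fact}

\begin{lemma}\label{faithful}
Let a connected group $G$ act faithfully and transitively on $X$. An element which fixes a generic subset of $X$ pointwise is trivial. In particular, a definable subgroup which fixes a point generic over its parameters is trivial.
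\end{lemma}
\begin{proof}
These elements form a normal subgroup $N$, definable over the parameters of the action. Let $x\in X$ be generic. If $g$ is generic in $N$ over $x$, then $x$ is generic over $g$, whence $gx=x$. Every element of $N$ is a product of two such generics. So $N$ fixes $x$, and is trivial since it is normal.
\end{proof}

\begin{definition}
A \emph{curve} in $X$ is a strongly minimal subset, taken up to finite difference. We identify it with the canonical base of its generic type.
\end{definition}

A group $G$ acting on $X$ acts on the curves, and the stabiliser $G_C$ of a curve $C$ is definable. An orbit of rank $1$ of a connected subgroup $J$ is a curve stabilised by $J$. Conversely, if $J$ stabilises $C$ and $u$ is generic in $C$, then $\RM(Ju)\le1$, because $gu\in C$ for $g$ generic in $J$ over $u$.

In the next three lemmas, $G$ is a simple group of rank $n$ with no definable subgroup of corank $1$, acting transitively on a set $X$ of rank $2$.

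\begin{lemma}\label{curves}
Let $C$ be a curve in $X$, and $k$ the corank of $G_C$. Then $k\ge2$, and $k$ independent generic points of $C$ form a tuple whose $G$-orbit is generic in $X^k$.
\end{lemma}
\begin{proof}
We have $k\ne0$ by transitivity and $k\ne1$ by hypothesis. Name parameters for $C$, take $g\in G$ generic and put $C'=gC$, so that the imaginary $C'$ has rank $k$. Let $u_1,\dots,u_k$ be independent generic points of $C'$ over $g$.

Suppose that $i<k$ and $\RM(C'/u_1,\dots,u_i)=k-i$. The type of $u_{i+1}$ over $C',u_1,\dots,u_i$ has rank $1$, and its canonical base $C'$ is not algebraic over $u_1,\dots,u_i$. So it forks over $u_1,\dots,u_i$, and $\RM(u_{i+1}/u_1,\dots,u_i)=2$. By additivity, $\RM(C'/u_1,\dots,u_{i+1})=k-i-1$. Thus $(u_1,\dots,u_k)$ is generic in $X^k$, and it remains to apply $g^{-1}$.
\end{proof}

\begin{lemma}\label{solvable}
Let $J$ be a connected solvable definable subgroup of corank $3$, with an orbit $C=Jz$ of rank $1$. Then $M=G_C^0$ has corank $2$, and $\RM(Mz)=1$.
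\end{lemma}
\begin{proof}
Since $J\le M$, the corank of $M$ is $2$ or $3$. Suppose it is $3$. By Lemma \ref{curves} there are three points of $C$ whose pointwise stabiliser has rank $n-6$. But $J$ is solvable, so by Fact \ref{hr} the kernel of its action on $C$ has rank at least $(n-3)-2=n-5$, a contradiction. Finally $Mz=Mu$ for $u$ generic in $C$, so this orbit has rank $1$.
\end{proof}

The following is the case of rank $2$ of a bound due to Borovik and Cherlin \cite{BC}.

\begin{lemma}\label{bound}
If $t$ is maximal such that $G$ is generically $t$-transitive on $X$, then $n=2t$ or $n=2t+1$.
\end{lemma}
\begin{proof}
Clearly $n\ge2t$; suppose $n\ge 2t+2$. Let $x_0,\dots,x_t,z$ be independent generic points. Let $J$ be the connected component of the pointwise stabiliser of $x_0,\dots,x_t$, and define $J_i$ in the same way but omitting $x_i$. Then $\RM(J_i)=n-2t\ge2$. By maximality of $t$ the orbits $J_ix_i$ and $J_iz$ have rank at most $1$. Hence $J\neq 1$, and $Jz$ is infinite by Lemma \ref{faithful}. So $Jz$ and all the $J_iz$ are one and the same curve $C$.

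For each $i$, the curve $C$ is definable over $z$ and the $x_j$ with $j\ne i$. By independence, $C\in\acl(z)$. If $g$ is generic in $G_z$ over all these points, then $gx_0,\dots,gx_t,z$ are again independent generics, so $gC\in\acl(z)$ as well. Therefore the $G_z$-orbit of $C$ is finite and $G_z^0\le G_C$. As $G_C$ also contains $J$ and $Jz$ is infinite, $G_C$ has corank at most $1$. This contradicts Lemma \ref{curves}.
\end{proof}

The primitive groups of transformations of a complex surface were determined by Lie. For sets of Morley rank $2$ the study goes back to Gropp \cite{Gr}, who bounded the degree of sharp generic transitivity. Macpherson and Pillay \cite{MP} described the socle of a primitive group of finite Morley rank, and Borovik and Cherlin \cite{BC} bounded its rank. Lemma \ref{bound} shows where the later results fit for a simple group: $t=1$ is Fr\'econ's theorem, $t=2$ is covered by \cite{Wi} and \cite{DW}, and $t\ge4$ by \cite{AW}. To our knowledge the case $t=3$ has remained open; the next two sections settle it. The present state of the Algebraicity Conjecture is surveyed in \cite{Te}.

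\section{Planes}

In this section $G$ is a simple group of rank $n\in\{6,7\}$. By Fact \ref{hr} it has no definable subgroup of corank $1$, so the preceding lemmas apply to all its transitive actions on sets of rank $2$.

\begin{definition}
A \emph{plane} of $G$ is a pair $(H,N)$ of connected definable subgroups of corank $2$ such that $H\cap N$ has corank $3$. Its \emph{points} are the elements of $X=G/H$, its \emph{lines} those of $\Lambda=G/N$, and a point lies on a line if the two cosets meet. The \emph{pencil} of a point is the set of lines through it.
\end{definition}

We shall see that $G$ has no plane. The definition is symmetric, so every statement has a dual in which points and lines are exchanged. The group $G$ is transitive on incident point--line pairs. The points of a line $\ell$ form a $G_\ell$-orbit of rank $1$, hence a curve, and by Lemma \ref{curves} the stabiliser of this curve has connected component $G_\ell$. In particular only finitely many lines give the same curve.

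\begin{lemma}\label{lines}
The action of $G_\ell$ on $\ell$ is affine or projective. The pairs of distinct collinear points form the generic $G$-orbit of $X^2$, and each of them lies on finitely many lines.
\end{lemma}
\begin{proof}
By Lemma \ref{curves}, a pair of independent generic points of $\ell$ has a generic $G$-orbit, and hence a stabiliser of rank $n-4$. So its $G_\ell$-orbit has rank $2$. By Fact \ref{hr} the action on $\ell$ is affine or projective, and in particular $2$-transitive. The triples $(\ell,x,y)$ with $x\ne y$ on $\ell$ thus form a single $G$-orbit of rank $4$. It projects onto the generic orbit of $X^2$, necessarily with finite fibres.
\end{proof}

Accordingly the lines are all affine or all projective, and the same holds for the pencils. Let $P_\ell$ be the connected component of the kernel of $G_\ell$ on $\ell$, and $P_x$ that of the kernel of $G_x$ on the pencil of $x$. These groups play the part of the perspectivities with axis $\ell$, or with centre $x$, in the classical theory of projective planes. Each has rank $n-4$ if the corresponding action is affine, and $n-5$ if it is projective. If $x$ lies on $\ell$, both are normal in $G_x\cap G_\ell$, and we put
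$$E_{x,\ell}=(P_x\cap P_\ell)^0.$$
This is the connected component of the kernel of $P_x$ on $\ell$, and also of the kernel of $P_\ell$ on the pencil of $x$.

\begin{lemma}\label{centres}
If $x\neq y$ are collinear, then $P_x\cap P_y$ is finite. If $x$ lies on $\ell$, then $P_x$ acts non-trivially on $\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{lines} we may take $x,y$ to be independent generics. Let $z$ be generic over them, $\ell$ a line through $x,z$ and $m$ a line through $y,z$. Suppose that $\ell$ and $m$ have infinitely many common points. Then they give the same curve, and
$$\ell\in\acl(x,z)\cap\acl(y,z)=\acl(z).$$
This is impossible, as $x$ lies on $\ell$ and is generic over $z$. So the connected group $(P_x\cap P_y)^0$ permutes a finite set containing $z$. It therefore fixes $z$, and is trivial by Lemma \ref{faithful}.

If $P_x$ were trivial on one line through $x$, it would be trivial on all of them, being normal in $G_x$. As $P_x$ is infinite, this contradicts the dual of the first assertion.
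\end{proof}

\begin{lemma}\label{affine}
The lines and the pencils are not both affine.
\end{lemma}
\begin{proof}
Suppose they are, and let $x\ne y$ be points of a line $\ell$. The group $P_\ell$ acts non-trivially on the pencils of $x$ and $y$, fixing $\ell$ in each. On each it thus induces the multiplicative group of a field. We obtain a homomorphism $P_\ell\to K^\times\times K^\times$, whose kernel is finite by Lemma \ref{centres}. Since $\RM(P_\ell)=n-4\ge2$, it follows that $\RM(P_\ell)=2$, and that $E_{x,\ell}$ has rank $1$ and maps onto the second factor. In particular $E_{x,\ell}$ has infinitely many torsion elements.

Now $P_\ell$ has only finitely many elements of any given finite order, so the connected group $G_\ell$ centralises all its torsion elements. Hence $G_\ell$ centralises $E_{x,\ell}$. But $G_\ell$ conjugates $E_{x,\ell}$ to $E_{y,\ell}$. So these groups are equal, against Lemma \ref{centres}.
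\end{proof}

\begin{proposition}\label{seven}
If $n=7$, then $G$ has no plane.
\end{proposition}
\begin{proof}
Suppose it has one. By Lemma \ref{affine} and duality we may assume that the pencils are projective, so $\RM(P_x)=2$. Fix a point $x$ on a line $\ell$ and put $E=E_{x,\ell}$. By Lemma \ref{centres}, $\RM(E)\le 1$.

Suppose first that $E=1$. Then $P_x$ induces on $\ell$ a group of rank $2$ fixing $x$, so the lines are projective and $\RM(P_\ell)=2$. In turn $P_\ell$ maps with finite kernel onto the stabiliser $K^+\rtimes K^\times$ of $\ell$ in the group induced on the pencil of $x$. Hence $Z(P_\ell)$ is finite, and $C_{G_\ell}(P_\ell)$ has rank at most $5-2=3$. Let $y$ be another point of $\ell$. By Fact \ref{basic}(2) this centraliser contains $P_x$ and $P_y$. But $P_xP_y$ has rank $4$ by Lemma \ref{centres}, a contradiction.

So $\RM(E)=1$. For $m$ in the pencil of $x$, the groups $E_{x,m}$ are normal in $P_x$, of rank $1$, and have pairwise finite intersections. Two of them commute and generate $P_x$, which is therefore abelian. The group $G_x/C_{G_x}(P_x)$ has rank at most $3$. It is not solvable, since it permutes the $E_{x,m}$ as $G_x$ permutes the lines $m$. By Fact \ref{modules}(2), we have $P_x=K^2$, and $G_x$ acts on it as $\SL_2(K)$.

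A definable quotient of $K^2$ is torsion-free or of bounded exponent, so it is not the multiplicative group of an algebraically closed field. As $P_x$ acts non-trivially on $\ell$ and fixes $x$, the lines are projective. The dual of the previous paragraph now gives $P_\ell=K'^2$, with $G_\ell$ acting as $\SL_2(K')$, for some field $K'$ of rank $1$.

Let $B=G_x\cap G_\ell$. Its image in $\SL_2(K)$ has corank at most $1$ and preserves $E$. So this image has rank $2$, and is a Borel subgroup by Fact \ref{basic}(1). The unipotent radical of this Borel subgroup centralises $E$: otherwise $E$ would contain the fixed line of the unipotent radical and a vector outside it, although it is connected of rank $1$. Thus $E$ is that fixed line. Each $b\in B$ acts on $E$ by a scalar $\lambda(b)$, and on $P_x/E$ by $\lambda(b)^{-1}$, and $\lambda$ maps $B$ onto $K^\times$.

Dually, $E$ is a line of $K'^2$, on which $B$ induces all of $K'^\times$. So $K$ and $K'$ are the same ring of endomorphisms of $E$, and we identify them. Let $U\cong K^+$ be the subgroup of $\SL_2(K')$ fixing $E$ pointwise. Conjugation by $b\in B$ acts on $U$ as multiplication by $\lambda(b)^2$.

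The group $P_x$ centralises $E$, so it acts on $P_\ell$ through $U$. Its subgroup $E$ acts trivially. But $P_x$ does not, since it moves some point $y$ of $\ell$, and with it the subgroup $E_{y,\ell}$. We obtain a non-zero $B$-equivariant homomorphism $\varphi:P_x/E\to U$, which satisfies
$$\varphi(\mu v)=\mu^{-2}\varphi(v)\qquad(\mu\in K^\times,\ v\in P_x/E).$$
Additivity gives $(1+\mu)^{-2}=1+\mu^{-2}$, that is $\mu^2=(1+\mu)^2(1+\mu^2)$, for all $\mu\ne0,-1$. This is absurd in an infinite field.
\end{proof}

\begin{lemma}\label{central}
Suppose $n=6$. In a plane with projective pencils, $P_x$ is central in $G_x$ and the lines are affine.
\end{lemma}
\begin{proof}
Here $P_x$ has rank $1$, so it is abelian. The group $G_x/P_x$ is a connected extension of $\PSL_2(K)$ with finite kernel, so it has no infinite solvable definable quotient. If it acted non-trivially on $P_x$, it would have a cofinite orbit, on which it would be $3$-transitive by Fact \ref{hr}. This cannot be, since an automorphism fixing two independent generic elements of $P_x$ fixes their product.

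So $P_x$ is central in $G_x$. In the group induced on a line through $x$, the stabiliser of $x$ then has non-trivial centre, by Lemma \ref{centres}. This excludes the projective case.
\end{proof}

\begin{proposition}\label{six}
If $n=6$, then $G$ has no plane.
\end{proposition}
\begin{proof}
Suppose it has one, with projective pencils as before. By Lemma \ref{central} the lines are affine, so $\RM(P_x)=1$ and $\RM(P_\ell)=2$. Fix two distinct lines $\ell,m$ through a point $x$. By Lemma \ref{centres} we have $E_{x,\ell}=1$. So $P_\ell$ maps with finite kernel onto the stabiliser $K^+\rtimes K^\times$ of $\ell$ in the group induced on the pencil of $x$. Hence $Z(P_\ell)$ is finite, and
$$S=(P_\ell\cap G_m)^0$$
has rank $1$.

Put $Q=C_{G_\ell}(P_\ell)^0$. It has finite intersection with $P_\ell$, so $\RM(Q)\le2$. By Lemma \ref{central} it contains $P_y$ for every point $y$ of $\ell$, so $\RM(Q)=2$ by Lemma \ref{centres}. Thus $G_\ell=QP_\ell$ is solvable, and so is its conjugate $G_m$.

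We now build a second plane. The group $J=QS$ is connected and solvable of rank $3$. The stabiliser of $m$ in $J$ contains $P_xS$ and lies in $G_\ell\cap G_m$. Both have rank $2$, the latter by the dual of Lemma \ref{lines}. Therefore $C=Jm=Qm$ is a curve in $\Lambda$. As $S$ commutes with $Q$, it fixes $C$ pointwise. By Lemma \ref{solvable}, applied to the action on $\Lambda$, the group $M=G_C^0$ has corank $2$ and $\RM(Mm)=1$. So $(M,G_m)$ is a plane, in which $Mm$ is the pencil of the point $M$.

The lines of this new plane are affine because $G_m$ is solvable. By Lemma \ref{affine} its pencils are projective; in particular $M$ is not solvable. The connected subgroup $S$ of $M$ fixes infinitely many elements of the pencil $Mm$, hence all of them. By Lemma \ref{central} it is central in $M$.

Consequently $M$ preserves the set of fixed points of $S$ in the original set $X$. That set contains the points of $\ell$ and has rank $1$, by Lemma \ref{faithful}. Being connected, $M$ stabilises each of the finitely many curves it contains. So $M\le G_\ell$, which is solvable, a contradiction.
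\end{proof}

\section{Primitive groups}

The absence of planes forces a point stabiliser to act as an affine group. The computation which ends the next proof is borrowed from the classical theory of sharply $3$-transitive groups.

\begin{proposition}\label{recognition}
Let $G$ be a simple group of rank $6$ or $7$, with a connected definable subgroup $H$ of corank $2$. Then $G=\PSL_2(L)$ and $G/H$ is the projective line over $L$.
\end{proposition}
\begin{proof}
Put $n=\RM(G)$ and $X=G/H$. By Lemma \ref{bound} the action is generically $3$-transitive. Write $H=G_x$, let $z$ be generic over $x$, and put $R=G_x\cap G_z$. Then $O=Hz$ is generic in $X$, and $H$ acts faithfully on $O$ by Lemma \ref{faithful}. The group $R$ has rank $n-4\in\{2,3\}$, and $R^0$ has a generic orbit in $X$.

We first show that $H$ has an infinite definable abelian normal subgroup. Suppose not. Since $\RM(H)\in\{4,5\}$ and simple groups have rank at least $3$, Fact \ref{basic}(3) shows that the socle of $H/Z(H)$ is a single simple group $S$. If $\RM(S)=3$, then $S=\PSL_2(K)$, and $H/Z(H)=S$ by Fact \ref{basic}(4), which has too small a rank. So $S$ has rank $4$ or $5$. The connected component of its preimage in $H$ moves some point of $X$, and the stabiliser of this point gives a subgroup of $S$ of corank $1$ or $2$. This contradicts Fact \ref{ranks}.

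So let $A$ be a minimal infinite definable abelian normal subgroup of $H$. It is connected, and its orbits on $O$ all have the same rank, $1$ or $2$.

Suppose $\RM(Az)=1$. Then $J=AR^0$ is connected of rank $n-3$, and $Jz=Az$. The group $R^0$ acts on the set $H/J$, of rank $1$, with a fixed point; by Fact \ref{hr} it induces a solvable group. This action is not trivial. Indeed, we would otherwise have $R^0hz\subseteq hJz$ for all $h\in H$, and $R^0$ would have no generic orbit. So the kernel has rank at most $2$, and $R^0$ is solvable. Hence $J$ is solvable. Lemma \ref{solvable} provides a connected subgroup $M$ of corank $2$ with $\RM(Mz)=1$, and $(G_z,M)$ is a plane. This contradicts Propositions \ref{seven} and \ref{six}.

Thus $A$ is transitive on $O$, hence regular, and $H=A\rtimes R$. The group $R$ is connected, acts faithfully on $A$, and leaves no infinite proper definable subgroup invariant. By Fact \ref{modules},
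$$\text{either}\quad A=K^2,\ R=\SL_2(K),\qquad\text{or}\quad A=L^+,\ R=L^\times.$$
Identify $O$ with $A$, taking $z$ as origin. In both cases $A\setminus\{0\}$ is the generic orbit of $R$ in $X$. The pairs $(x,z)$ and $(z,x)$ lie in the generic orbit of $X^2$, so some $w\in G$ exchanges $x$ and $z$. It normalises $R$, and therefore permutes $A\setminus\{0\}$. Moreover $HwH$ is generic in $G$, so $H$ and $w$ generate $G$.

Consider the first case. Every automorphism of $\SL_2(K)$ is induced by a semilinear bijection of $K^2$ \cite{Di}. A permutation of $K^2\setminus\{0\}$ commuting with $\SL_2(K)$ is scalar, because it sends each vector to a vector with the same stabiliser and is determined by one value. So $w$ acts on $K^2\setminus\{0\}$ as a semilinear map. For $a\in A\setminus\{0\}$, the element $waw^{-1}$ then agrees with the translation by $w(a)$ on a generic set, and equals it by Lemma \ref{faithful}. Hence $A$ is normal in $G$, a contradiction.

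We are thus in the second case. Multiplying $w$ by an element of $R$, we may assume that it fixes the point $1\in L$. It then acts on $L^\times$ as a definable group automorphism $\sigma$. Let $s\in H$ be the map $u\mapsto1-u$. The pointwise stabiliser of $\{x,0,1\}$ is trivial, and $w$ and $s$ induce distinct transpositions of this set. Hence $w^2=1$ and $wsw=sws$, which gives
$$\sigma(1-\sigma(u))=1-\sigma(1-u)\qquad(u\ne0,1).$$
If $\sigma$ fixes some $u\ne1$, this reads $2\,\sigma(1-u)=1$. The same holds for $u^{-1}$, so $u=u^{-1}$. Thus $\sigma$ has finitely many fixed points. The endomorphism $u\mapsto u\,\sigma(u)$ of the connected group $L^\times$ takes its values among them, so it is trivial, and $\sigma(u)=u^{-1}$.

The set $L\cup\{x\}$ is invariant under $H$ and $w$, so it is all of $X$. With $x=\infty$, the group $G$ is generated by the affine maps and $u\mapsto u^{-1}$. It is therefore $\mathrm{PGL}_2(L)=\PSL_2(L)$.
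\end{proof}

\begin{theorem}\label{simple}
Let $G$ be a simple group of finite Morley rank with a proper definable subgroup $H$ of corank at most $2$. Then $G$ is isomorphic to $\PSL_2(K)$, $\PSL_2(L)$ or $\PSL_3(K)$, where $K$ and $L$ are definable algebraically closed fields of rank $1$ and $2$. In the last two cases, $G/H$ is the projective line over $L$, respectively the projective plane over $K$.
\end{theorem}
\begin{proof}
If $G$ has a definable subgroup of corank $1$, it is $\PSL_2(K)$ by Fact \ref{hr}. Otherwise $H$ has corank $2$, and $\RM(G)\ge6$ by Fact \ref{ranks}. If $\RM(G)\le7$, apply Proposition \ref{recognition} to $H^0$. If $\RM(G)\ge8$, the action on $G/H^0$ is generically $4$-transitive by Lemma \ref{bound}, and Fact \ref{aw} applies. In both cases the action on $G/H^0$ is $2$-transitive, so $H=H^0$.
\end{proof}

A transitive action is \emph{definably primitive} if the point stabilisers are maximal among proper definable subgroups.

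\begin{theorem}\label{primitive}
Let $G$ be a connected group of finite Morley rank, acting faithfully and definably primitively on a set of Morley rank $2$. Then the action is one of the following:
\begin{enumerate}
\item the regular action of an abelian group with no non-trivial proper definable subgroup;
\item $L^+\rtimes T$ on $L$, for an infinite connected definable $T\le L^\times$;
\item $K^2\rtimes\SL_2(K)$ or $K^2\rtimes\GL_2(K)$ on the affine plane over $K$;
\item $\PSL_2(K)$ on the two-element subsets of the projective line over $K$;
\item $\PSL_2(L)$ on the projective line over $L$;
\item $\PSL_3(K)$ on the projective plane over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every non-trivial definable normal subgroup is transitive, and in particular infinite. Suppose that one of them, $A$, is abelian. Then $A$ is regular, $G=A\rtimes G_x$, and $A$ has no non-trivial proper definable $G_x$-invariant subgroup. So $A$ is connected of rank $2$, and the connected group $G_x$ acts faithfully on it. If $G_x=1$ we are in case (1); if not, Fact \ref{modules} gives (2) or (3).

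Otherwise $Z(G)=1$, and $G$ has a simple definable normal subgroup $S$ by Fact \ref{basic}(3). It is transitive, hence algebraic by Theorem \ref{simple}. If $C_G(S)$ were non-trivial it would be transitive too, and $S$ would be regular, hence of rank $2$ and solvable. So $G=S$ by Fact \ref{basic}(4).

Theorem \ref{simple} now gives (5) or (6), unless $G=\PSL_2(K)$. In that case $G_x^0$ is abelian of rank $1$, so it is a maximal torus or a maximal unipotent subgroup. By primitivity $G_x$ is its normaliser. The normaliser of a maximal unipotent subgroup has rank $2$. So $G_x$ is the normaliser of a torus, which is case (4).
\end{proof}

\begin{remark}
The cases involving $L$ do occur, and $T$ may be a proper subgroup in (2): the bad field of \cite{BHMW} has rank $2$ and a multiplicative subgroup of rank $1$.
\end{remark}

The Algebraicity Conjecture follows for all permutation groups on sets of rank $2$, transitive or not.

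\begin{corollary}
Let $G$ be a group of finite Morley rank acting faithfully on a set of rank at most $2$. Then every simple definable section of $G$ is $\PSL_2$ or $\PSL_3$ over an algebraically closed field.
\end{corollary}
\begin{proof}
Let $S$ be such a section. Among the definable subgroups of $G$ which map definably onto $S$, choose $J$ of least rank; we may take it connected. It moves some point $x$, so $J_x$ has corank $1$ or $2$ in $J$. By minimality the image of $J_x$ is a proper subgroup of $S$. It has corank at most $2$, and Theorem \ref{simple} applies.
\end{proof}

Corank $3$ is a different matter. A simple group of rank $4$ would have Borel subgroups of corank $3$, so Theorem \ref{simple} cannot be pushed one step further without settling the case of rank $4$ left open at the end of \cite{PW}. Our method has no hold on that case. Lemma \ref{solvable} and the whole of Section 3 rest on infinite groups which fix a curve pointwise, whereas a non-trivial element of a full Frobenius group normalises exactly one Borel subgroup.

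\end{document}
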